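# A maximum-principle proof of the mixed-weight Sobolev theory for SPDEs on cones and polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Lee and Seo proved unique solvability of stochastic parabolic equations with random, time-measurable coefficients on cones and polygons, in Sobolev spaces weighted by the distances to the vertices and to the boundary. We give a short proof for the full range of parameters. A local construction removes the noise and the initial value. The remaining deterministic inequality follows from a bound at the vertices, one barrier and Schur's test. No refined Green's function estimate is needed.

## 1. The theorem

**Domains.** Throughout, $\mathcal D$ is one of the following:

- a cone $\{x\ne0: x/|x|\in\mathcal M\}\subset\mathbb R^d$, $d\ge2$, where $\mathcal M\subset S^{d-1}$ is nonempty and open, has $C^2$ boundary, and $\overline{\mathcal M}\neq S^{d-1}$;
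- a bounded polygon in $\mathbb R^2$ with angles in $(0,2\pi)$ and a vertex at the origin.

Let $\rho$ be the distance to $\partial\mathcal D$ and $r$ the distance to the set of vertices, so $\rho\le r\le|x|$. Fix smooth functions $\psi\sim\rho$ and $\rho_\circ\sim r$ on $\mathcal D$ with $|\partial^k\psi|\le C_k\rho^{1-k}$ and $|\partial^k\rho_\circ|\le C_kr^{1-k}$. On a cone, $\rho_\circ=|x|$.

**Equation.** Let $L=a^{ij}(\omega,t)\partial_i\partial_j$, where $(a^{ij})$ is predictable and symmetric, with eigenvalues in $[\nu_1,\nu_2]\subset(0,\infty)$ for all $t\in\mathbb R$. Let $w^k$ be independent Wiener processes relative to a complete filtration $(\mathcal F_t)$. We consider
$$du=(Lu+f)\,dt+g^k\,dw^k_t\quad\text{in }(0,T]\times\mathcal D,\qquad u(0)=u_0. \tag{1}$$
This means that the integrated equation, tested against any $\varphi\in C_c^\infty(\mathcal D)$, holds for a.e. $(\omega,t)$. As usual, its right-hand side provides a continuous distribution-valued version of $u$, for which it holds for all $t$ almost surely. The Dirichlet condition is encoded in the weights.

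**Spaces.** Fix $p\in[2,\infty)$ and $\theta,\Theta\in\mathbb R$. Take $0\le\zeta\in C_c^\infty(0,\infty)$ with $\zeta>0$ on $[e^{-1},e]$, and put
$$\zeta_n=\zeta(e^{-n}\psi),\qquad \xi=\rho_\circ^{(\theta-\Theta)/p},\qquad Au=(\zeta_n\xi u)_{n\in\mathbb Z}.$$
Let $H_p^\gamma$ be the Bessel potential space on $\mathbb R^d$. For $\gamma,\kappa\in\mathbb R$, define a space $Y^\gamma_\kappa$ of sequences of distributions on $\mathbb R^d$, and a space $X^\gamma_\kappa$ of distributions on $\mathcal D$, by
$$\|v\|_{Y^\gamma_\kappa}^p=\sum_{n}e^{n(\Theta+\kappa p)}\|v_n(e^n\cdot)\|_{H^\gamma_p}^p,\qquad \|u\|_{X^\gamma_\kappa}=\|Au\|_{Y^\gamma_\kappa}.$$
Thus $X^\gamma_\kappa$ is exactly the space $K^\gamma_{p,\theta+\kappa p,\Theta+\kappa p}(\mathcal D)$ of [1]. A change of variables gives
$$\|u\|^p_{X^0_\kappa}\sim\int_{\mathcal D}|\rho^\kappa u|^p\,W\,dx,\qquad W=r^{\theta-\Theta}\rho^{\Theta-d}. \tag{2}$$
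The $\ell_2$-valued spaces are defined in the same way. The letters $\mathbb X,\mathbb Y,\mathbb H$ denote the corresponding $L_p$ spaces of predictable processes on $\Omega\times(0,T]$. We measure the data by
$$N_\gamma=\|f\|_{\mathbb X^\gamma_1}+\|g\|_{\mathbb X^{\gamma+1}_0(\ell_2)}+\|u_0\|_{L_p(\Omega,\mathcal F_0;X^{\gamma+2-2/p}_{2/p-1})}.$$

**Critical exponents** ([4]; [1, Definitions 2.14, 2.15]). Let $\mathcal D$ be a cone and $L$ deterministic, and put $Q_R=(t_0-R^2,t_0]\times(\mathcal D\cap B_R)$. Call $\lambda\ge0$ a *decay exponent* if there is $K_0$ such that
$$|v(t,x)|\le K_0(|x|/R)^\lambda\sup_{Q_{3R/4}}|v|\qquad\text{on }Q_{R/2}$$
for all $t_0,R$ and all solutions of $v_t=Lv$ in $Q_R$ that vanish on $\partial\mathcal D$ and satisfy $v\in L^\infty_tL^2_x$, $\nabla v\in L^2_{t,x}$ on every $Q_{R'}$ with $R'<R$.

- $\lambda^+_{c,L}$ is the supremum of the decay exponents of $L$.
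- $\lambda^-_{c,L}$ is the same supremum for the coefficients $a^{ij}(-t)$.
- $\lambda_c(\nu_1,\nu_2)$ is the supremum of those $\lambda$ that are decay exponents, with a common $K_0$, for all deterministic operators with ellipticity bounds $\nu_1,\nu_2$.

For a polygon, take the minimum over the sectors at its vertices.

**Theorem.** *Suppose that either*

*(a) $L$ is deterministic and $\lambda_c^\pm:=\lambda^\pm_{c,L}$, or*

*(b) $L$ is possibly random and $\lambda_c^\pm:=\lambda_c(\nu_1,\nu_2)$.*

*Let $p\in[2,\infty)$, $\gamma\in\mathbb R$, $0<T<\infty$, and*
$$d-1<\Theta<d-1+p,\qquad p(1-\lambda_c^+)<\theta<p(d-1+\lambda_c^-). \tag{3}$$
*If $N_\gamma<\infty$, then (1) has a unique solution $u\in\mathbb X^{\gamma+2}_{-1}$, and*
$$\|u\|_{\mathbb X^{\gamma+2}_{-1}}+\|Lu+f\|_{\mathbb X^\gamma_1}\le CN_\gamma. \tag{4}$$
*The constant depends only on $\mathcal D,p,\gamma,\theta,\Theta,\nu_1,\nu_2$ and, in case (a), on $L$. It does not depend on $T$.*

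We show in Section 4 that $\partial_i:X_\kappa^{\gamma+1}\to X^\gamma_{\kappa+1}$ is bounded. Taking $\gamma\ge-1$ and $f=f^0+\partial_if^i$ therefore gives the main results of [1]: Theorems 2.19 and 2.21 for cones, and Theorem 5.4 for polygons (see the final remark about its constant). The Hölder estimates of [1] are embedding theorems for the solution space. They apply unchanged and are not reproved here.

## 2. Previous work, what is new, and what is quoted

The $L_p$ theory on $\mathbb R^d$ is due to Krylov [5]. The boundary-weighted spaces and their localization come from Krylov [6] and Lototsky [7]. Kozlov and Nazarov [4] introduced the critical exponents and treated deterministic equations with vertex weights. The stochastic heat equation on angles and polygons was studied in [8–10].

The only proof of the general theorem that I know spans three papers. The first [2] proves a Green's function estimate with decay at both the vertex and the boundary. The second [3] derives the deterministic theory. The third [1] adds separate kernel computations for $u_0$, $f^i$ and $g$. It then handles random coefficients by the method of continuity, and polygons by a further argument using the theory on $C^1$ domains.

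Later, Seo [11] developed a kernel-free deterministic theory based on superharmonic functions and Hardy's inequality. Cioica-Licht, Lorist and Werner [12] obtained an $H^\infty$-calculus for the Dirichlet Laplacian on cones. To my knowledge, neither approach gives the range (3) for general time-measurable coefficients.

**What is new** is the proof, which makes two reductions.

1. A local parametrix removes $g$, $u_0$ and the distributional part of $f$ before any global estimate is made. Only one pathwise estimate of order zero remains.
2. A barrier and Schur's test reduce that estimate to a supremum bound involving only the distance to the vertices. This bound follows from the definition of the critical exponents and comparison with the Gaussian on $\mathbb R^d$.

These replace [2], [3], the three kernel computations, the continuity method and the separate polygon argument. The proof also gives three small extensions of [1]: every real $\gamma$ is allowed, $f^0$ needs regularity $\gamma$ rather than $\max(\gamma,0)$, and the constant on polygons is independent of $T$.

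Parametrices, power barriers and Schur's test are classical. Lemma 1 follows the idea of the basic kernel bound in [4]. Lemma 5(ii) is Krylov's localization argument, also used in [1, Lemma 4.1]. Both are proved in full, and no result of [1–4] is assumed in the proof of the theorem.

### Quoted results

We use the $C^2$ regularity of the distance function near a $C^2$ boundary [13, Lemma 14.16]. We also use that smooth multipliers with bounded derivatives, and fixed dilations, are bounded on $H_p^\gamma$ and $H_p^\gamma(\ell_2)$. The other two inputs are as follows.

**(K) Krylov's theorem on $\mathbb R^d$** [5, Theorem 5.1]. For $p\ge2$, $\gamma\in\mathbb R$ and data with finite norms below, the problem
$$dv=(Lv-v+f)\,dt+g^kdw^k_t,\qquad v(0)=v_0,$$
has a unique solution $v\in\mathbb H_p^{\gamma+2}$, and
$$\|v\|_{\mathbb H_p^{\gamma+2}}\le C\big(\|f\|_{\mathbb H_p^\gamma}+\|g\|_{\mathbb H_p^{\gamma+1}(\ell_2)}+\|v_0\|_{L_p(\Omega,\mathcal F_0;H_p^{\gamma+2-2/p})}\big),$$
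where $C=C(d,p,\gamma,\nu_1,\nu_2,T)$.

**(E) Energy solutions** [14, Chapter III], [15]. For fixed $\omega$, $L$ is a symmetric operator in divergence form. On an open set $U$, the problem $u_t=Lu+f$ with $L_2$ data has a unique *energy solution* in $L_2(H^1_0(U))\cap C(L_2(U))$. It is predictable when the coefficients and data are.

The weak maximum principle holds. In particular, let $U$ be bounded, $q\ge0$ bounded, $0\le\phi\in C^2(\overline U)$ and $u(0)=0$. Then $(\partial_t-L+q)(u-\phi)\le0$ implies $u\le\phi$.

Let $P(t,s)$ be the solution operator of the homogeneous equation on $\mathcal D$, and put
$$Gf(t)=\int_0^tP(t,s)f(s)\,ds.$$
Their adjoints are the corresponding operators for the backward equation $-v_t=Lv$. All these operators are positive, and we extend them to nonnegative functions by monotone convergence. We use two standard consequences of (E).

First, let $\Gamma_{t,s}$ be the centered Gaussian density with covariance $2\int_s^t(a^{ij})$. Comparison with $\mathbb R^d$ gives, for $\varphi\ge0$,
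$$P(t,s)\varphi,\ P(t,s)^*\varphi\le\Gamma_{t,s}*\varphi,\qquad \Gamma_{t,s}(x)\le C(t-s)^{-d/2}e^{-c|x|^2/(t-s)}. \tag{5}$$

Second, let smooth open sets $U_k\Subset\mathcal D$ increase to $\mathcal D$, and let $G_k$ be the analogue of $G$ on $U_k$. Then $0\le G_kf\le Gf$ for $f\ge0$. For $f\in L_2$, the energy bound and uniqueness give $G_kf\to Gf$ weakly in $L_2$.

## 3. The deterministic estimate

In this section $\omega$ is fixed. By (3), we can choose decay exponents $\lambda^+\ge0$ for $L$ and $\lambda^-\ge0$ for its time reversal, valid at every vertex, such that
$$p(1-\lambda^+)<\theta<p(d-1+\lambda^-). \tag{6}$$
The constants below depend on $L$ only through $\nu_1,\nu_2,\lambda^\pm$ and $K_0$. In case (b) they are therefore uniform in $\omega$. None depends on $T$.

For a cone put $R_0=\infty$. For a polygon choose $R_0>0$ so that the balls of radius $R_0$ about the vertices are disjoint and $\mathcal D$ is a sector in each.

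Let $z$ be a vertex, $R\le R_0$ and $B=\mathcal D\cap B_R(z)$. The definition of a decay exponent gives
$$|v(t,x)|\le C\,(r(x)/R)^{\lambda^\pm}\sup_{I\times B}|v|,\qquad x\in B. \tag{7}$$
The sign is $+$ for energy solutions of $v_t=Lv$ on $I=[t-R^2,t]$, and $-$ for those of $-v_t=Lv$ on $I=[t,t+R^2]$. For $r(x)\ge R/2$ the inequality is trivial.

**Lemma 1 (vertices).** *If $2-d-\lambda^-<\mu<\lambda^+$, then $G(r^{\mu-2})\le Cr^\mu$.*

*Proof.* Put $m=\mu-2$. By monotone convergence, it suffices to bound $P(t,s)f$ uniformly over $f\in L_2(\mathcal D)$ with $0\le f\le r^m$. Write $t-s=2R^2$ and suppose first that $R\le R_0$. We claim that
$$P(t,s)f\le C(r+R)^m. \tag{8}$$

For the part $f1_{\{r\ge R\}}\le C(r+R)^m$, this follows from (5) and
$$(r(y)+R)^m\le(r(x)+R)^m(1+|x-y|/R)^{|m|}.$$

The rest of $f$ is a finite sum of terms $f1_B$, with $B$ as in (7). Take $0\le\varphi\in C_c^\infty(\mathcal D)$ and put $v(\sigma)=P(t,\sigma)^*\varphi$. By (5),
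$$v\le CR^{-d}\int e^{-cr^2/R^2}\varphi\,dx\qquad\text{on }[s,s+R^2]\times B.$$
Since $m+\lambda^->-d$, we have $\int_Br^m(r/R)^{\lambda^-}dy\le CR^{m+d}$. The backward form of (7) thus gives
$$\int\varphi\,P(t,s)(f1_B)\,dx\le\int_Br^mv(s)\,dy\le CR^m\int e^{-cr^2/R^2}\varphi\,dx\le C\int(r+R)^m\varphi\,dx.$$
This proves (8).

By (8), $P(\sigma,s)f\le CR^m$ on $B$ for $t-R^2\le\sigma\le t$. Use the forward form of (7) where $r<R$, and (8) elsewhere, to obtain
$$P(t,s)f\le Cr^{\lambda^+}(r+R)^{m-\lambda^+}.$$
Since $m+2<\lambda^+$, these times contribute at most
$$C\int_0^\infty r^{\lambda^+}(r+R)^{m-\lambda^+}R\,dR=Cr^\mu$$
to $G(r^m)$. This finishes the proof for cones.

On a polygon, the times $t-s>2R_0^2$ remain. By (8), $P(s+R_0^2/2,s)f\le C$. From then on the $L_2$ norm decays exponentially, by the energy identity and Poincaré's inequality. By (5), it follows that $P(\sigma,s)f\le Ce^{-c(\sigma-s)}$ for $\sigma\ge s+R_0^2$. Now (7) with $R=R_0$ gives
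$$P(t,s)f\le Ce^{-c(t-s)}r^{\lambda^+}\le Ce^{-c(t-s)}r^\mu,$$
which is integrable in $s$. ∎

Write $h_{\mu,\alpha}=r^\mu(\rho/r)^\alpha$.

**Lemma 2 (boundary).** *If $2-d-\lambda^-<\mu<\lambda^+$ and $0<\alpha<1$, then*
$$G(\rho^{-2}h_{\mu,\alpha})\le Ch_{\mu,\alpha}.$$

*Proof.* There is $\varepsilon>0$ such that, on $\{\rho<3\varepsilon\rho_\circ\}$, the function $\rho$ is $C^2$, with $|\nabla\rho|=1$ and $|\partial^2\rho|\le C/r$. On a cone this follows from the regularity of $\rho$ near the compact set $\partial\mathcal M$ and from homogeneity. On a polygon, $\rho$ is locally affine in this region.

Choose a smooth $\Phi>0$ on $(0,\infty)$ with $\Phi(s)=s^\alpha$ for $s\le\varepsilon$ and $\Phi(s)=1$ for $s\ge2\varepsilon$. Put
$$\phi=\rho_\circ^\mu\,\Phi(\rho/\rho_\circ).$$
Then $\phi\in C^2(\mathcal D)$ and $\phi\sim h_{\mu,\alpha}$. Where $\rho<\varepsilon\rho_\circ$, we have $\phi=\rho_\circ^{\mu-\alpha}\rho^\alpha$, so
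$$-L\phi\ge\big(\nu_1\alpha(1-\alpha)\rho^{-2}-C\rho^{-1}r^{-1}\big)\phi.$$
Elsewhere $\rho\sim r$ and $|L\phi|\le Cr^{-2}\phi$. By Young's inequality, there are $c,K>0$ with
$$(-L+Kr^{-2})\phi\ge c\rho^{-2}\phi\quad\text{in }\mathcal D. \tag{9}$$

Let $u=G_k(\rho^{-2}\phi)$. We apply the maximum principle on $U_k$ twice. First, (9) says that
$$(\partial_t-L)\big(cu-KG_k(r^{-2}\phi)-\phi\big)\le0.$$
Since $\phi\le Cr^\mu$, Lemma 1 gives
$$cu\le\phi+KG(r^{-2}\phi)\le Cr^\mu.$$
Hence $r^{-2}u\le Cr^{\mu-2}\le C\rho^{-2}\phi$, because $\rho\le r$ and $\alpha<2$. Using (9) again,
$$(\partial_t-L+Kr^{-2})u\le C\rho^{-2}\phi\le C'(\partial_t-L+Kr^{-2})\phi.$$
Thus $u\le C'\phi$, with $C'$ independent of $k$.

Letting $k\to\infty$ gives $Gf\le C'\phi$ for every $f\in L_2$ with $0\le f\le\rho^{-2}\phi$. Monotone convergence completes the proof. ∎

**Proposition 3.** *For $f\in L_2((0,T)\times\mathcal D)$,*
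$$\int_0^T\!\!\int_{\mathcal D}|\rho^{-1}Gf|^p\,W\,dx\,dt\le C\int_0^T\!\!\int_{\mathcal D}|\rho f|^p\,W\,dx\,dt.$$

*Proof.* Set
$$\mu=1-\frac\theta p,\qquad \alpha=1-\frac{\Theta-d+1}p,\qquad h=h_{\mu,\alpha},\qquad h_*=h_{2-d-\mu,\,1-\alpha}.$$
Direct calculation gives $h^{1-p}h_*=\rho^{2-p}W$.

The condition on $\Theta$ says exactly that $0<\alpha<1$. Condition (6) says exactly that $2-d-\lambda^-<\mu<\lambda^+$, or equivalently that $2-d-\lambda^+<2-d-\mu<\lambda^-$. So Lemma 2 and its time reversal give
$$G(\rho^{-2}h)\le Ch,\qquad G^*(\rho^{-2}h_*)\le Ch_*.$$

Put $F=|f|^p(\rho^{-2}h)^{1-p}$. Hölder's inequality for the positive operator $G$ yields
$$|Gf|^p\le\big(G(\rho^{-2}h)\big)^{p-1}GF\le Ch^{p-1}GF.$$
Multiply by $\rho^{-p}W=\rho^{-2}h^{1-p}h_*$ and integrate:
$$\iint|\rho^{-1}Gf|^pW\le C\iint F\,G^*(\rho^{-2}h_*)\le C\iint Fh_*=C\iint|\rho f|^pW.\qquad∎$$

## 4. Localization

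This section uses neither (3) nor any regularity of $\partial\mathcal D$.

Call a sequence $b_n\in C^\infty(\mathcal D)$ *admissible* if, uniformly in $n$, it is supported where $\rho\sim e^n$ and satisfies $|\partial^kb_n|\le C_ke^{-nk}$ for every $k\ge0$. Put $Z=\sum_n\zeta_n^2\sim1$. Both $(\zeta_n)$ and $(\zeta_n/Z)$ are admissible.

For admissible $(b_n)$, the maps
$$u\mapsto(b_n\xi u)_n:\ X^\gamma_\kappa\to Y^\gamma_\kappa,\qquad v\mapsto\xi^{-1}\sum_nb_nv_n:\ Y^\gamma_\kappa\to X^\gamma_\kappa \tag{10}$$
are bounded, also in the $\ell_2$-valued case. Indeed, for a fixed $M$,
$$b_n\xi u=\sum_{|m-n|\le M}\frac{b_n\zeta_m}{Z}\,\zeta_m\xi u,\qquad \zeta_m\sum_nb_nv_n=\sum_{|n-m|\le M}\zeta_mb_nv_n.$$
After rescaling, each term involves only a multiplier with uniformly bounded derivatives and a dilation by a factor in $[e^{-M},e^M]$.

Define
$$Sv=\sum_n\frac{\zeta_n}{Z\xi}\,v_n,\qquad \Lambda v=(Lv_n-e^{-2n}v_n)_n.$$
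Then $S:Y^\gamma_\kappa\to X^\gamma_\kappa$ is bounded and $SA=I$. With $\chi_n=\zeta_n\xi$ and $\tilde\chi_n=\zeta_n/(Z\xi)$, the product rule gives
$$\big((AL-\Lambda A)u\big)_n=-2a^{ij}\partial_i(u\,\partial_j\chi_n)+(L\chi_n+e^{-2n}\chi_n)u,$$
$$(LS-S\Lambda)v=\sum_n\big(2a^{ij}\,\partial_j\tilde\chi_n\,\partial_iv_n+(L\tilde\chi_n+e^{-2n}\tilde\chi_n)v_n\big).$$

Derivatives of order $k$ of $\chi_n$ and $\tilde\chi_n$ have the forms $e^{-nk}b_n\xi$ and $e^{-nk}b_n\xi^{-1}$, with $(b_n)$ admissible. By definition of the norm, both $\partial_i$ and multiplication by $e^{-n}$ map $Y^{\gamma+1}_\kappa$ boundedly into $Y^\gamma_{\kappa+1}$. Hence (10) shows that
$$AL-\Lambda A:\ X^{\gamma+1}_{-1}\to Y^\gamma_1,\qquad LS-S\Lambda:\ Y^{\gamma+1}_{-1}\to X^\gamma_1 \tag{11}$$
are bounded for every $\gamma$, uniformly in $(\omega,t)$. Differentiating $u=SAu$ shows in the same way that $\partial_i:X_\kappa^{\gamma+1}\to X^\gamma_{\kappa+1}$ is bounded.

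**Lemma 4.** *For data with finite norms below, the diagonal system*
$$dz=(\Lambda z+f)\,dt+g^kdw_t^k,\qquad z(0)=z_0,$$
*has a unique solution in $\mathbb Y^{\gamma+2}_{-1}$. With $C$ independent of $T$,*
$$\|z\|_{\mathbb Y^{\gamma+2}_{-1}}\le C\big(\|f\|_{\mathbb Y^\gamma_1}+\|g\|_{\mathbb Y^{\gamma+1}_0(\ell_2)}+\|z_0\|_{L_p(\Omega,\mathcal F_0;Y^{\gamma+2-2/p}_{2/p-1})}\big).$$

*Proof.* We first check that the constant in (K) can be taken independent of $T$. Extend the forcing terms there by zero and write $v=\sum_{j\ge0}v^{(j)}$. Here $v^{(j)}$ has forcing $1_{(j,j+1]}(f,g)$, and only $v^{(0)}$ carries the initial value. Let $\delta_j$ be the norm of its data.

The function $v^{(j)}$ vanishes before time $j$. By (K) on an interval of length two, its norm on $(j,j+2]$ is at most $C\delta_j$. For $t\ge j+1$ and $k\in\mathbb N$,
$$v^{(j)}(t+k)=e^{-k}\,\Gamma_{t+k,t}*v^{(j)}(t),$$
and convolution with $\Gamma_{t+k,t}$ is a contraction on $H_p^{\gamma+2}$. So the norm of $v$ on $(i,i+1]$ is at most $C\sum_{j\le i}e^{j-i}\delta_j$. Young's inequality in $\ell_p$ gives the uniform constant.

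Now $z_n(e^{2n}t,e^nx)$ must solve the equation in (K) on $(0,e^{-2n}T]$, with coefficients $a^{ij}(e^{2n}t)$, Wiener processes $e^{-n}w^k_{e^{2n}t}$, and forcing terms
$$e^{2n}f_n(e^{2n}t,e^nx),\qquad e^ng_n(e^{2n}t,e^nx).$$
Apply (K), raise the estimate to the power $p$, multiply by $e^{n(\Theta-p+2)}$, and sum over $n$. ∎

**Lemma 5.** *Let $N_\gamma<\infty$. The following hold with constants independent of $T$.*

*(i) There are $v$ and $F$ such that $v$ solves (1) with data $(f-F,g,u_0)$ and*
$$\|v\|_{\mathbb X^{\gamma+2}_{-1}}+\|F\|_{\mathbb X^{\gamma+1}_1}\le CN_\gamma.$$

*(ii) If $u\in\mathbb X^\sigma_{-1}$ solves (1) for some $\sigma\in\mathbb R$, then $u\in\mathbb X^{\gamma+2}_{-1}$ and*
$$\|u\|_{\mathbb X^{\gamma+2}_{-1}}\le C\big(N_\gamma+\|u\|_{\mathbb X^\sigma_{-1}}\big).$$

*Proof.* (i) Let $z$ be the solution from Lemma 4 with data $(Af,Ag,Au_0)$. Put
$$v=Sz,\qquad F=(LS-S\Lambda)z.$$
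The sum defining $S$ is locally finite and $SA=I$. Hence $v(0)=u_0$ and
$$dv=(S\Lambda z+f)\,dt+g^kdw_t^k=(Lv+f-F)\,dt+g^kdw_t^k.$$
The bounds follow from Lemma 4 and from (11) with $\gamma+1$ in place of $\gamma$.

(ii) The norms increase with the upper index. After decreasing $\sigma$ and using induction, it therefore suffices to treat $\sigma=\gamma+1$. Then $Au\in\mathbb Y^{\gamma+1}_{-1}$ solves the diagonal system with data
$$\big(Af+(AL-\Lambda A)u,\ Ag,\ Au_0\big).$$
By (11) and Lemma 4, this system has a solution in $\mathbb Y^{\gamma+2}_{-1}$ satisfying the asserted bound. By uniqueness in Lemma 4 with $\gamma-1$ in place of $\gamma$, that solution is $Au$. ∎

## 5. Proof of the theorem

**Existence.** Bounded predictable functions supported in compact subsets of $\mathcal D$ are dense in $\mathbb X_1^0$. For such an $F$, the pathwise energy solution $GF$ is predictable by (E). Taking expectations in Proposition 3 and using (2), we get
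$$\|GF\|_{\mathbb X^0_{-1}}\le C\|F\|_{\mathbb X^0_1}.$$
So $G$ extends to all of $\mathbb X^0_1$. Passing to the limit in the tested equation shows that $GF$ solves (1) with data $(F,0,0)$.

Take $v,F$ from Lemma 5(i). If $\gamma\ge-1$, then $\|F\|_{\mathbb X^0_1}\le CN_\gamma$. If $\gamma<-1$, apply Lemma 5(i) to the data $(F,0,0)$, add the resulting function to $v$, and replace $F$ by the new remainder. Each repetition gains one derivative, so finitely many give the same bound.

Now
$$u=v+GF$$
solves (1), and $\|u\|_{\mathbb X^\sigma_{-1}}\le CN_\gamma$ for $\sigma=\min(\gamma+2,0)$. Lemma 5(ii) and the boundedness of $L:X^{\gamma+2}_{-1}\to X^\gamma_1$ give (4).

**Uniqueness.** Let $u\in\mathbb X^{\gamma+2}_{-1}$ solve (1) with zero data. By Lemma 5(ii), $u\in\mathbb X^2_{-1}$. Take $\eta\in C_c^\infty(\mathbb R^d)$ equal to $1$ near the origin, and put
$$\eta_k(x)=\eta(x/k)\,Z^{-1}\sum_{|n|\le k}\zeta_n^2.$$
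These functions belong to $C_c^\infty(\mathcal D)$ and eventually equal $1$ on each compact subset of $\mathcal D$. Since $\rho\le|x|$, they satisfy $|\partial^j\eta_k|\le C\rho^{-j}$ for $j=1,2$, uniformly in $k$.

Because $p\ge2$, the function $\eta_ku$ is almost surely an energy solution, with zero initial value and right-hand side
$$F_k=\eta_kLu-L(\eta_ku)\in L_2((0,T)\times\mathcal D).$$
We have $F_k\to0$ pointwise and
$$|F_k|\le C(\rho^{-2}|u|+\rho^{-1}|\nabla u|)\in\mathbb X^0_1.$$
Proposition 3 and dominated convergence give
$$\|\eta_ku\|_{\mathbb X^0_{-1}}\le C\|F_k\|_{\mathbb X^0_1}\to0.$$
Hence $u=0$. ∎

**Remark on the constant in case (a).** Theorem 2.19 of [1] lists the dependence on $L$. Theorem 5.4 there omits it, although its proof uses Theorem 2.19. The dependence cannot be dropped.

To see this, take an L-shaped polygon and $\theta=p/3$. Choose constant-coefficient operators $L_k\to\Delta$ whose exponents at the reentrant corner satisfy $\lambda_k\downarrow2/3$. Let $s_k\sim r^{\lambda_k-1}\rho$ be the positive homogeneous $L_k$-harmonic function of that sector, and let $\eta$ be a cutoff equal to $1$ near the corner. Then $u_k=t\eta s_k$ has uniformly bounded right-hand side, while
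$$\|u_k\|^p_{\mathbb X^0_{-1}}\sim(\lambda_k-2/3)^{-1}\to\infty.$$
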